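# Rational subsets of Heisenberg groups: decidability and a sharp zig-zag theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bodart's conjecture that rational subset membership is decidable in every Heisenberg group $H_{2m+1}(\mathbb Z)$. The result holds in every finitely generated group having a nilpotent subgroup $N$ of finite index such that $[N,N]$ has Hirsch length at most 1. We show that in these groups every regular language can be replaced by a bounded regular sublanguage while preserving both values and letter counts, and that this property characterizes them. At Hirsch length 2, membership can already be undecidable. The proof starts from the lexicographic exchange argument that Ponsardin and Salo used for picture-walking automata.

## 1. Introduction

A subset of a group $G$ is *rational* if it equals $\varphi(L)$ for a regular language $L\subseteq\Sigma^*$ and a morphism $\varphi:\Sigma^*\to G$. The *rational subset membership problem* asks whether $g\in\varphi(L)$, given $g$, $\varphi$ and an automaton for $L$. Two special cases are *submonoid membership* (is $g\in\{g_1,\dots,g_k\}^*$?) and *knapsack* (is $g\in g_1^*\cdots g_k^*$?).

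Let $G$ be finitely generated, with a nilpotent subgroup $N$ of finite index. Its *commutator rank* $\operatorname{cr}(G)$ is the Hirsch length of $[N,N]$, which does not depend on $N$. The basic examples of commutator rank 1 are the Heisenberg groups

$$H_{2m+1}(\mathbb Z)=\left\{\begin{pmatrix}1&\mathbf a&c\\0&I_m&\mathbf b^{T}\\0&0&1\end{pmatrix}:\ \mathbf a,\mathbf b\in\mathbb Z^m,\ c\in\mathbb Z\right\}.$$

### Previous results

König, Lohrey and Zetzsche [KLZ] decided knapsack in $H_3(\mathbb Z)\times\mathbb Z^n$. Colcombet, Ouaknine, Semukhin and Worrell [COSW] decided submonoid membership in all Heisenberg groups.

Bodart [Bo] decided rational subset membership in $H_3(\mathbb Z)$ by a reduction to bounded languages. He conjectured that it is decidable in every $H_{2m+1}(\mathbb Z)$ [Bo, Conjecture A].

Shafrir [Sh] settled the special case of products of finitely generated submonoids, in all nilpotent groups of commutator rank 1. He deduced that submonoid membership is decidable in nilpotent groups of commutator rank at most 2, and left rational subsets open for every $m\ge2$.

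Single equations without constraints are decidable in commutator rank 1, by Duchin, Liang and Shapiro [DLS] and Levine [Le]. Undecidability of the membership problems was known in nilpotent groups of large commutator rank [Lo, KLZ, MT, Ro].

### New results

**Theorem A.** *Let $G$ be finitely generated and virtually nilpotent, with $\operatorname{cr}(G)\le1$. Then rational subset membership in $G$ is decidable. More generally, given a word $W$ in constants from $G$ and variables $X_i^{\pm1}$, and given rational subsets $R_i$, one can decide whether $W=1$ has a solution with $X_i\in R_i$ for all $i$.*

This proves Bodart's conjecture. It also makes it decidable whether two rational subsets intersect.

A language is *bounded* if it is contained in $w_1^*\cdots w_k^*$ for some words $w_i$. Say that $G$ has the *zig-zag property* if the following holds for every regular $L\subseteq\Sigma^*$ and every morphism $\varphi:\Sigma^*\to G$:

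> There is a bounded regular $L'\subseteq L$ such that for each $w\in L$ some $w'\in L'$ has the same letter counts as $w$ and satisfies $\varphi(w')=\varphi(w)$.

For the trivial group this is a classical form of Parikh's theorem.

**Theorem B.** *A finitely generated group $G$ has the zig-zag property if and only if it is virtually nilpotent with $\operatorname{cr}(G)\le1$. In that case $L'$ can be computed from $L$ and $\varphi$.*

The bound in Theorem A cannot be raised either. Let $\mathcal E=\mathbb Z^3\rtimes\mathbb Z$ be the Engel group, where $\mathbb Z$ acts by a single unipotent Jordan block. It is nilpotent of class 3, and $\operatorname{cr}(\mathcal E\times\mathbb Z^n)=2$.

**Theorem C.** *For some $n$, knapsack in $\mathcal E\times\mathbb Z^n$ is undecidable, even for a fixed list $g_1,\dots,g_k$. Hence so is rational subset membership.*

By Shafrir's theorem, this group has decidable submonoid membership. It is therefore a nilpotent example of the separation asked for in the first part of [Bo, Question B]. We do not claim undecidability for every group of commutator rank 2. In particular, we do not settle $H_3(\mathbb Z)^2$.

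### Method

The Navigation Lemma of Ponsardin and Salo [PS] rests on an exchange. If a cycle occurs at two places in a lexicographically least path, one copy can be moved in either direction. Comparing the two results forces the occurrences to lie in a single block, so the path is a zig-zag with boundedly many pieces.

In a Heisenberg group the two moves change the central coordinate, or *area*, by opposite amounts. The exchange argument therefore still works for paths of nearly extremal area (§3). To reach the remaining areas, we deform a zig-zag of small area into one of large area, in small steps and through zig-zags only (§4). Section 5 combines the two arguments, and §§6–8 prove the three theorems.

## 2. A theorem about paths

Let $\Gamma=(V,E)$ be a finite directed multigraph, with loops allowed, and let $\beta:E\times E\to\mathbb Z$ be any function. Paths are words over $E$ and may repeat vertices and edges.

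A *simple cycle* is a nonempty closed path with no repeated vertex apart from its two ends. Different rotations count as different cycles. Put

$$\nu=|V|,\qquad S=\text{the number of simple cycles},\qquad B=\max|\beta(e,e')|.$$

For $w=e_1\cdots e_n$, let $\pi(w)\in\mathbb N^E$ count the occurrences of each edge, and define the *area*

$$A(w)=\sum_{i<j}\beta(e_i,e_j).$$

Write $w_{\le t}$ for the first $t$ letters of $w$ (all of $w$ if $t>|w|$), and $w_{>t}$ for the rest.

Two paths are *rearrangements* of each other if they have the same start, the same end and the same vector $\pi$. They are *equivalent* if they also have the same area. The *complexity* $\kappa(w)$ is the least number of pieces in a factorization of $w$ into single edges and powers of simple cycles.

**Theorem 1.** *From $(\Gamma,\beta)$ one can compute $K$ such that every path is equivalent to a path of complexity at most $K$.*

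Extend $\beta$ bilinearly and write $\beta(u,v)$ for $\beta(\pi(u),\pi(v))$. Put $\omega(u,v)=\beta(u,v)-\beta(v,u)$. We use four elementary facts. The first two follow from $A(uv)=A(u)+A(v)+\beta(u,v)$.

**(F1)** If $\pi(u)=\pi(u')$, then $A(xuy)-A(xu'y)=A(u)-A(u')$, and this has absolute value at most $B|u|^2$. In particular, equivalence is compatible with concatenation.

**(F2)** $A(xuvy)-A(xvuy)=\omega(u,v)$.

**(F3)** $\kappa(uv)\le\kappa(u)+\kappa(v)$. A prefix or suffix of $w$ has complexity at most $\kappa(w)+\nu$.

**(F4)** Call $v\in\mathbb N^E$ a *flow from $p$ to $q$* if $\sum_e v(e)(\operatorname{head}e-\operatorname{tail}e)=q-p$ in $\mathbb Z^V$. Such a flow is the sum of the vectors of some simple cycles and of one simple path from $p$ to $q$, which is empty if $p=q$. If $\Gamma$ is strongly connected and $v$ is positive on every edge, then $v=\pi(w)$ for some path $w$ from $p$ to $q$, by Euler's theorem.

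## 3. The exchange argument

Let $w$ be a path in which $n$ edge occurrences are painted red and the rest black. Let $\mathcal P$ be the set of painted rearrangements of $w$ whose red edges, read in order, spell the same word as in $w$. This set is finite. Let $A_{\min}$ and $A_{\max}$ be the extreme areas in $\mathcal P$.

Order $\mathcal P$ lexicographically, as words over $E\times\{\text{black},\text{red}\}$. Call $y\in\mathcal P$ *least* if it is the first element of $\mathcal P$ with area $A(y)$.

Parse $y$ into pieces from left to right, as follows. If the unread part begins with an entirely black simple cycle $c$, cut off the longest possible black power of $c$ and call it a *block*. Otherwise cut off a single edge.

**Lemma 2.** *Let $y$ be least, and put $\delta=\min\{A_{\max}-A(y),\,A(y)-A_{\min}\}$. Then $y$ has at most $S(\delta+1)$ blocks, and at most $\nu\,(n+S(\delta+1)+1)$ pieces in all.*

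*Proof.* Consider two blocks of the same cycle $c$. Write $y=u\,c\,z\,c\,v$, displaying the last copy of $c$ in the earlier block and the first copy in the later block. The path $z$ is closed at the base vertex of $c$. Hence

$$y'=u\,c\,c\,z\,v\qquad\text{and}\qquad y''=u\,z\,c\,c\,v$$

belong to $\mathcal P$. By (F2) their areas are $A(y)+\omega(c,z)$ and $A(y)-\omega(c,z)$. Thus $|\omega(c,z)|\le\delta$.

Suppose $\omega(c,z)=0$. Since $y$ is least, $y\le y'$ and $y\le y''$. These give $zc\le cz$ and $cz\le zc$, so $zc=cz$ as painted words. The earlier block is then followed immediately by another black copy of $c$, contrary to the parsing rule. Therefore $0<|\omega(c,z)|\le\delta$.

Give each block of $c$ the height $\omega(c,x)$, where $x$ is the prefix of $y$ before that block. Since $\omega(c,c)=0$, the heights of the two blocks above differ by $\omega(c,z)$. So the heights are distinct integers at mutual distance at most $\delta$. There are at most $\delta+1$ blocks of $c$, and at most $S(\delta+1)$ blocks in all.

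Any $\nu$ consecutive black edges contain a simple cycle as a factor. Hence the parsing never produces $\nu$ consecutive single black edges. The red edges and the blocks leave at most $n+S(\delta+1)+1$ gaps, each with at most $\nu-1$ edges. This gives the second bound. ∎

## 4. Interpolation between zig-zags

In this section $\Gamma$ is strongly connected and has at least one edge. Fix a vertex $q$ and a closed path $f$ at $q$ that uses every edge.

**Proposition 3.** *One can compute $H\ge1$ and $C$ such that the following holds for all $k$ and $\ell$. Let $w,y^-,y^+$ be rearrangements of each other, ending at $q$. Suppose that:*

1. *both $y^-$ and $y^+$ have complexity at most $k$;*
2. *each of them has a factor of length at most $\ell$ that uses every edge at least $H$ times;*
3. *$A(y^-)+B\ell^2\le A(w)\le A(y^+)-B\ell^2$.*

*Then $w$ is equivalent to a path of complexity at most $4k+2\ell+C$.*

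It will be essential that $H$ does not depend on $k$ or $\ell$.

### 4.1 Residues of the area

Let $D\ge0$ be the greatest common divisor of the numbers $\omega(c,c')$, taken over all simple cycles $c,c'$. By (F4), $\omega(u,v)\in D\mathbb Z$ for all closed paths $u,v$.

**Lemma 4.** *If $u$ and $u'$ are rearrangements of each other, then $A(u)-A(u')\in D\mathbb Z$.*

*Proof.* We use the standard transposition of Euler tours (cf. [Pe]) and induct on the length. Give the occurrences of each edge distinct names, so that $u$ and $u'$ traverse the same named edges once each. If they begin with the same named edge, cancel it and apply (F1) and induction.

Otherwise write $u=cz$, where $z$ begins with the first edge of $u'$. Then $c$ is a nonempty closed path at the starting vertex $p$. Let $e$ be the first edge of $u'$ that lies in $c$. The edge $e'$ preceding it in $u'$ lies in $z$.

Split $c=c_1c_2$ just before $e$, and split $z=z_1z_2$ just after $e'$. Both $c_1$ and $z_1$ lead from $p$ to the tail of $e$. So $u''=z_1c_2c_1z_2$ is a rearrangement of $u$, and

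$$A(u)-A(u'')=\omega(c_1,c_2)+\omega(c_1,z_1)+\omega(c_2,z_1)=\omega(c_1c_2,\,z_1c_2).$$

This lies in $D\mathbb Z$ because $c_1c_2$ and $z_1c_2$ are closed. Finally, $u''$ and $u'$ begin with the same edge, so the first case applies to them. ∎

If $D=0$, then $w$ is equivalent to $y^+$, and Proposition 3 holds with $H=1$ and $C=0$. Assume from now on that $D>0$.

**Lemma 5.** *One can compute closed paths $g_1,g_2,\dots$ at $q$, with $|g_m|=m|g_1|$, such that for every integer $0\le j\le m^2$ some rearrangement of $g_m$ has area $A(g_m)-jD$.*

*Proof.* Inserting a simple cycle $c$ into $f$ gives a closed path $f_c$ at $q$, and $\pi(c)=\pi(f_c)-\pi(f)$. By bilinearity, $D$ is an integer combination of values of $\omega$ on closed paths at $q$. Using antisymmetry and repeating terms, write

$$D=\sum_{i=1}^r\omega(a_i,b_i)$$

with all $a_i,b_i$ closed at $q$. Put $g_m=a_1^mb_1^m\cdots a_r^mb_r^m$.

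The word $a_i^mb_i^m$ is transformed into $b_i^ma_i^m$ by $m^2$ successive swaps $a_ib_i\to b_ia_i$. By (F2), each swap subtracts $\omega(a_i,b_i)$ from the area. Perform the first $j$ swaps for every $i$. ∎

The range of this adjustment is quadratic in $m$, while the length of $g_m$ is only linear.

### 4.2 Chains of close zig-zags

Put $d=2|f|+\nu(2^S+2)$. Call two rearrangements $x,x'$ *close* if

$$\|\pi(x_{\le t})-\pi(x'_{\le t})\|_\infty\le d\quad\text{for all }t.$$

Inserting or deleting one letter of a word $x$ changes each coordinate of each $\pi(x_{\le t})$ by at most 1. So two rearrangements that differ by at most $d$ insertions and deletions are close.

**Lemma 6.** *Let $x,x'$ be rearrangements of each other, ending at $q$, of complexity at most $k_1$. Then there is a sequence of rearrangements from $xf$ to $x'f$ in which consecutive terms are close and every term has complexity at most $k_1+2\nu+|f|+S$.*

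*Proof.* List the simple cycles as $c_1,\dots,c_S$. For each $i$, fix a position at which $f$ visits the base vertex of $c_i$.

For a path $y$ ending at $q$, define

$$v_0=\pi(y),\qquad n_i=\min_{e\in c_i}v_{i-1}(e),\qquad v_i=v_{i-1}-n_i\pi(c_i).$$

The flow $v_S$ vanishes on some edge of every simple cycle. By (F4), it is the vector of a simple path $\rho$ with the same endpoints as $y$.

Let $\operatorname{nf}(y)$ be $\rho$ followed by $f$, with each $c_i^{n_i}$ inserted into $f$ at its fixed position. Powers that share a position are ordered by index. Then $\operatorname{nf}(y)$ is a rearrangement of $yf$, it depends only on $\pi(y)$, and its complexity is at most $\nu+|f|+S$.

Now compare $y$ with a path $ey$, where $e$ is an edge. Their vectors $v_0$ differ by 1 in the sup norm. By induction on $i$, their numbers $n_i$ differ by at most $2^{i-1}$ and their vectors $v_i$ by at most $2^i$. Hence $\operatorname{nf}(ey)$ and $e\operatorname{nf}(y)$ differ by at most $2\nu+\nu2^S\le d$ insertions and deletions.

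Consecutive terms of the sequence

$$x_{\le s}\operatorname{nf}(x_{>s}),\qquad s=|x|,\ |x|-1,\ \dots,\ 0,$$

are therefore close. The sequence runs from $xf$ to $\operatorname{nf}(x)$, and (F3) gives the complexity bound. Since $\operatorname{nf}(x)=\operatorname{nf}(x')$, we finish by following the corresponding sequence for $x'$ backwards. ∎

### 4.3 Moving in small steps

Close paths can still have very different areas. We pass from one to the other by sweeping a short buffer along them.

Put $\lambda=(d+1)|f|$. Choose $m$ so large that $g=g_m$ satisfies

$$2B(\lambda+1)(|g|+\lambda+1)\le m^2. \tag{1}$$

This is possible because $|g_m|$ is linear in $m$.

A *frame* is a triple $(u,F,v)$ such that $uFv$ is a path, $|F|=\lambda$, and $F$ visits $q$. Its *loading* is the path obtained from $uFv$ by inserting $g$ at the first visit of $F$ to $q$. A frame is *over $x$* if $uv=x$ and $\pi(F)=(d+1)\pi(f)$.

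Two frames are *adjacent* if they have the forms

$$(uu_1,\,F,\,v_1v)\quad\text{and}\quad(uu_2,\,F',\,v_2v),$$

where $u_1Fv_1$ and $u_2F'v_2$ are rearrangements of each other, of length at most $\lambda+1$.

**Lemma 7.** *The loadings of adjacent frames are rearrangements of each other, and their areas differ by at most $m^2$.*

*Proof.* The first claim is immediate. For the second, by (F1) it suffices to compare the areas of $u_1Fv_1$ and $u_2F'v_2$ with $g$ inserted.

Each of these areas equals $A(g)$ plus the terms $\beta(e,e')$ in which at least one of the two occurrences lies outside $g$. There are at most $(\lambda+1)(|g|+\lambda+1)$ such terms. Now apply (1). ∎

**Lemma 8.** *Let $x,x'$ be close. Any frame over $x$ is joined to any frame over $x'$ by a sequence of adjacent frames $(u,F,v)$, in each of which $u$ is a prefix of $x$ or $x'$ and $v$ is a suffix of $x$ or $x'$.*

*Proof.* For $0\le t\le|x|$, consider

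$$(d+1)\pi(f)+\pi(x_{\le t})-\pi(x'_{\le t}).$$

By closeness this vector is positive on every edge. Its coordinates sum to $\lambda$, and it is a flow from the end of $x'_{\le t}$ to the end of $x_{\le t}$. By (F4), it equals $\pi(F_t)$ for a path $F_t$ with those endpoints. This path uses every edge, so it visits $q$. Thus $(x'_{\le t},F_t,x_{>t})$ is a frame.

Let $e$ and $e'$ be the $(t+1)$-st edges of $x$ and $x'$. Then $F_te$ and $e'F_{t+1}$ are rearrangements of each other. So the frames at times $t$ and $t+1$ are adjacent, whatever choices were made. The first frame is over $x$, and the last is over $x'$.

It remains to join any two frames over the same path. If they cut it at the same position, they are adjacent. Otherwise apply the construction above with $x'=x$, choosing the two given frames at their respective times. ∎

### 4.4 Proof of Proposition 3

Put $H=|g|+(d+2)|f|+1$.

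Let $y$ be either of $y^\pm$, and write $y=y_1Uy_2$ with $U$ as in hypothesis 2. The vector $\pi(U)-\pi(g)-(d+2)\pi(f)$ is positive on every edge. By (F4), it is the vector of a path with the same endpoints as $U$. Split that path as $U_1U_2$ at a visit to $q$, and put

$$x=y_1U_1U_2y_2,\qquad \tilde x=y_1U_1fU_2y_2,\qquad \Phi=(y_1U_1,\ f^{d+1},\ fU_2y_2).$$

These objects have the following properties.

- Both $x$ and $\tilde x$ have complexity at most $k_1=2(k+\nu)+\ell$, by (F3).
- The paths $\tilde x$ and $xf$ are close, since they differ by at most $2|f|$ insertions and deletions.
- The frame $\Phi$ is over $\tilde x$. Its loading arises from $y$ by rearranging $U$, so its area is within $B\ell^2$ of $A(y)$.

Denote the objects obtained from $y^\pm$ by $x^\pm,\tilde x^\pm,\Phi^\pm$. The paths $x^-$ and $x^+$ are rearrangements of each other. Lemma 6 gives a chain

$$\tilde x^-,\ x^-f,\ \dots,\ x^+f,\ \tilde x^+$$

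in which consecutive paths are close and all have complexity at most $k_2=k_1+2\nu+|f|+S$. Lemma 8 then gives a sequence of adjacent frames from $\Phi^-$ to $\Phi^+$. All their loadings are rearrangements of $w$.

By hypothesis 3, the first loading has area at most $A(w)$ and the last has area at least $A(w)$. Take the earliest loading with area at least $A(w)$. By Lemma 7 it exceeds $A(w)$ by at most $m^2$. By Lemma 4 the excess equals $jD$ for an integer $0\le j\le m^2$.

Rearrange the inserted copy of $g$ using Lemma 5. This gives a path equivalent to $w$. By (F3), its complexity is at most

$$2(k_2+\nu)+\lambda+|g|=4k+2\ell+C,$$

where $C=10\nu+2|f|+2S+\lambda+|g|$. ∎

## 5. Proof of Theorem 1

We induct on $|E|$. The case $E=\varnothing$ is trivial. Otherwise discard isolated vertices, and let $K'$ be a bound that works for all the graphs obtained by deleting one edge.

If $\Gamma$ is not strongly connected, put $R=2$. If it is, let $H$ and $C$ be the maxima over all $q$ of the constants in Proposition 3, and put $R=(S+1)H\ge2$.

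Factor a given path as $w=w_1\cdots w_rw'$. Here each $w_i$ is the shortest prefix of the remaining path that uses every edge, and $w'$ omits some edge.

**Case 1: $r<R$.** Each $w_i$ without its last edge also omits some edge. By induction and (F1), $w$ is equivalent to a path of complexity at most $R(K'+1)$.

**Case 2: $r\ge R$.** Both $w_1$ and $w_2$ visit every vertex, so $\Gamma$ is strongly connected. In each of $w_1,\dots,w_R$, paint one occurrence of every edge red. Put

$$n=R|E|,\qquad \ell=\nu(n+S+1),$$

and form $\mathcal P$ as in §3.

Suppose first that $A(w)$ is within $B\ell^2$ of $A_{\min}$ or $A_{\max}$. The least element of area $A(w)$ is equivalent to $w$. By Lemma 2, its complexity is at most $\nu(n+S(B\ell^2+1)+1)$.

Otherwise let $y^-$ and $y^+$ be the least elements of areas $A_{\min}$ and $A_{\max}$. Hypothesis 3 of Proposition 3 holds. By Lemma 2 with $\delta=0$, each of $y^\pm$ has at most $S$ blocks and at most $\ell$ pieces. So hypothesis 1 holds with $k=\ell$.

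To check hypothesis 2, divide the red edges of $y^\pm$ into $S+1$ consecutive groups of $H|E|$ edges. Each group contains every edge $H$ times. The factors spanned by the groups are disjoint and have red ends, so a block meets at most one of them. Hence one of these factors meets no block. It consists of single-edge pieces, so its length is at most $\ell$.

Proposition 3 now gives an equivalent path of complexity at most $6\ell+C$.

All the bounds obtained are computable and independent of $w$. Let $K$ be their maximum. ∎

## 6. Groups of commutator rank at most one

We use standard facts about nilpotent groups, for which see [Se].

Suppose $\operatorname{cr}(G)\le1$, and choose a torsion-free nilpotent normal subgroup $N$ of finite index. If $N$ is nonabelian, the preimage in $N$ of the torsion subgroup of $N/[N,N]$ is torsion-free of Hirsch length 1. It is therefore infinite cyclic. An infinite cyclic normal subgroup of a nilpotent group is central, so $N$ is a central extension with kernel $\mathbb Z$ and quotient $\mathbb Z^r$.

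Normal forms then identify $N$ with $\mathbb Z^r\times\mathbb Z$, with product

$$(x,s)(x',s')=\bigl(x+x',\ s+s'+\theta(x,x')\bigr) \tag{2}$$

for an integer bilinear form $\theta$. If $N$ is abelian, take $\theta=0$ and identify $N$ with $\mathbb Z^r\times\{0\}$. Fix a transversal of $N$ in $G$ that contains $1$.

### Proof of Theorem B: sufficiency and computability

Take an automaton for $L$ without empty transitions. Form a graph $\Gamma$ whose vertices are the pairs $(p,\tau)$ of a state and a transversal element.

For each transition $p\xrightarrow{a}p'$ and each $\tau$, write $\tau\varphi(a)=(x,s)\tau'$ with $(x,s)\in N$ and $\tau'$ in the transversal. Add an edge $e$ from $(p,\tau)$ to $(p',\tau')$ with label $a$, and set $(x_e,s_e)=(x,s)$. Put $\beta(e,e')=\theta(x_e,x_{e'})$.

Accepting runs correspond to paths from $(p,1)$ to $(p',\tau)$, where $p$ is initial and $p'$ is final. By (2), the label of such a path $w=e_1\cdots e_n$ has value

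$$\Bigl(\sum_i x_{e_i},\ \sum_i s_{e_i}+A(w)\Bigr)\tau.$$

So equivalent accepting paths have labels with the same value and the same letter counts.

Take $K$ from Theorem 1. The accepting paths of complexity at most $K$ form a computable finite union of sets

$$u_0c_1^*u_1\cdots c_k^*u_k, \tag{3}$$

where the $c_i$ are simple cycles. Their labels form the required bounded regular language $L'$. ∎

### Proof of Theorem A

We use the following theorem of Grunewald and Segal [GS], in the form also used in [KLZ, Sh].

> It is decidable whether a system of one quadratic equation and finitely many linear equations, with integer coefficients, has a solution in nonnegative integers.

Each $R_i$ is the set of values of finitely many computable patterns (3). It suffices to treat one choice of pattern for each variable. The label of a cycle based at $(p,\tau)$ has its value in $\tau^{-1}N\tau=N$.

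Substitute the patterns into $W=1$, with unknown exponents $n_j\in\mathbb N$. Use the same unknowns at every occurrence of a given variable. Since $N$ is normal, moving all constants to the right gives an equation

$$h_1^{n_{j_1}}\cdots h_M^{n_{j_M}}=h,\qquad h_1,\dots,h_M\in N,$$

in which unknowns may repeat. If $h\notin N$, there is no solution. Otherwise use (2) and

$$(x,s)^n=\Bigl(nx,\ ns+\tbinom n2\theta(x,x)\Bigr).$$

The equation becomes $r$ linear equations and one equation of degree at most 2. The Grunewald–Segal theorem decides this system. Membership of $g$ in $R_1$ is the case $W=X_1g^{-1}$. ∎

For $H_{2m+1}(\mathbb Z)$ we can take $N=G$, so the algorithm is uniform in $m$. It also covers $H_{2m+1}(\mathbb Q)$, because an automorphism $(\mathbf a,\mathbf b,c)\mapsto(k\mathbf a,k\mathbf b,k^2c)$ clears the denominators of any finite input.

## 7. Proof of Theorem B: necessity

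Let $G$ be finitely generated with the zig-zag property. Apply the property to the language of all words over a finite symmetric generating set. A bounded language has only polynomially many words of length at most $n$, so $G$ has polynomial growth. By Gromov's theorem [Gr], $G$ is virtually nilpotent.

Let $N$ be a torsion-free nilpotent subgroup of finite index, with rational Mal'cev Lie algebra $\mathfrak n$. Suppose, for a contradiction, that $\operatorname{cr}(G)=\dim[\mathfrak n,\mathfrak n]\ge2$.

### 7.1 Two minimal obstructions

Define two rational Lie algebras by their nonzero brackets of basis elements:

- $\mathfrak e$ has basis $T,Y,Y_1,Y_2$, with $[T,Y]=Y_1$ and $[T,Y_1]=Y_2$;
- $\mathfrak m$ has basis $T,Y,Y',Z,Z'$, with $[T,Y]=Z$ and $[T,Y']=Z'$.

**Lemma 9.** *Some subalgebra of $\mathfrak n$ maps onto $\mathfrak e$ or $\mathfrak m$.*

*Proof.* Suppose first that $\mathfrak n$ has class at least 3, and pass to its quotient of class exactly 3. There are $T,Y$ with $[T,[T,Y]]\ne0$. Otherwise $[X_1,[X_2,X_3]]$ would be alternating, and the Jacobi identity would force it to vanish.

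Put $Y_1=[T,Y]$ and $Y_2=[T,Y_1]$. The subalgebra generated by $T,Y$ is spanned by $T,Y,Y_1$ and the central elements $Y_2$ and $[Y,Y_1]$. If these last two are independent, factor out $[Y,Y_1]$. We may thus assume $[Y,Y_1]=\alpha Y_2$. Replacing $Y$ by $Y-\alpha T$ gives the relations of $\mathfrak e$, with $Y_2\neq0$.

Now suppose that $\mathfrak n$ has class 2, and pass to a quotient with $\dim[\mathfrak n,\mathfrak n]=2$. We claim that $\dim[T,\mathfrak n]=2$ for some $T$. If not, choose $X,X'$ such that $[X,\mathfrak n]$ and $[X',\mathfrak n]$ are distinct lines. Every $T$ then commutes with $X$ or with $X'$, since $\dim[T,\mathfrak n]\le1$. This makes $\mathfrak n$ a union of two proper subspaces, which is impossible.

Choose $Y,Y'$ such that $Z=[T,Y]$ and $Z'=[T,Y']$ are independent, and write $[Y,Y']=\alpha Z+\alpha'Z'$. Replacing $Y$ by $Y-\alpha'T$ and $Y'$ by $Y'+\alpha T$ gives the relations of $\mathfrak m$.

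In both cases we obtain a quotient of $\mathfrak e$ or $\mathfrak m$ into which the centre injects. Every nonzero ideal of a nilpotent Lie algebra meets the centre, so the quotient map is an isomorphism. ∎

In the corresponding group, put $t=\exp T$ and $b=\exp Y$. For $\mathfrak m$, also put $b'=\exp Y'$.

The zig-zag property passes to subgroups. It passes to quotients too, by lifting $\varphi$. Every element of $\exp\mathfrak n$ has a positive power in $N$. So, for some $k\ge1$, the group generated by the $k$-th powers of our generators has the property. Scaling $T,Y$ (and $Y'$) by $k$ extends to an automorphism, so we may take $k=1$.

We contradict this using *rigid* words. A word of $L$ is rigid if no other word of $L$ has the same letter counts and the same value. Every rigid word must belong to $L'$.

On the other hand, a word in $w_1^*\cdots w_s^*$ has at most $2s$ maximal runs of a single letter of length at least $\max_i|w_i|$. Indeed, at most $2s$ runs contain the first or last position of one of the $s$ powers. Any other run lies, together with its two neighbours, inside a power of some $w_i$, and is therefore shorter than $w_i$.

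It thus suffices to find a regular language containing, for every $k$, a rigid word with at least $k$ runs of length at least $k$.

### 7.2 The case of $\mathfrak e$

Here $\langle t,b\rangle\cong\mathcal E$, and

$$t^xb^yt^{-x}=\exp\bigl(yY+xyY_1+\tfrac12x^2yY_2\bigr).$$

These elements commute. A product $\prod_i t^{x_i}b^{y_i}t^{-x_i}$ determines, and is determined by, its *moments*

$$\sum_i y_i\,(1,\ x_i,\ x_i^2). \tag{4}$$

Take $L=(a^*c\,\bar a^*c)^*$, with $\varphi(a)=t$, $\varphi(\bar a)=t^{-1}$ and $\varphi(c)=b$. We claim that $(a^kc\,\bar a^kc)^k$ is rigid.

Consider a word of $L$ with the same counts and value. It has $k$ rounds. Let $x_i$ and $x_i'$ be the exponent sums of $t$ in the prefixes before the two letters $c$ of round $i$. Counting the letters $\bar a$ and using (4) gives

$$\sum(x_i-x_i')=k^2,\qquad\sum(x_i+x_i')=k^2,\qquad\sum(x_i^2+x_i'^2)=k^3.$$

Hence $\sum x_i=k^2$, and so $\sum(x_i-k)^2+\sum x_i'^2=0$. Thus $x_i=k$ and $x_i'=0$ for all $i$, which proves the claim.

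### 7.3 The case of $\mathfrak m$

We use rapidly decreasing exponents, an idea of Lejeune, Rigo and Rosenfeld [LRR]. Let $L$ consist of the words

$$0^{n_1}\#\,1^{n_2}\#\,0^{n_3}\#\cdots$$

with any finite number of alternating segments and all $n_i\ge0$. Put $\varphi(0)=t$, $\varphi(1)=bt$ and $\varphi(\#)=b'$.

Define the position of a letter to be the number of digits before it. We have $t^xbt^{-x}=\exp(Y+xZ)$ and $t^xb't^{-x}=\exp(Y'+xZ')$, and all these elements commute. So the value of a word determines the sum of the positions of its letters $1$, and likewise of its letters $\#$. Together with the letter counts, these sums determine:

- the numbers of occurrences of $01$ and of $10$ as subsequences;
- the number $J=\sum_i(i-1)n_i$ of pairs consisting of a $\#$ and a later digit.

Fix $k\ge2$. Choose a word with $k$ segments such that

$$n_k=k,\qquad n_i>\Bigl(k\sum_{j>i}n_j\Bigr)^2\quad\text{for }i<k.$$

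We claim that it is rigid. Consider a second word of $L$ with the same counts and value. It also has $k$ segments.

Let $P$ be the common number of letters $1$. The number

$$\sigma=J-P=\sum_i2\Bigl\lfloor\frac{i-1}2\Bigr\rfloor n_i\ \le\ k\sum_{j\ge3}n_j$$

is the same for both words. So each word has at most $\sigma$ digits after its second segment.

Let $r$ and $r'$ be the numbers of letters $0$ outside the first segment in the two words. The first word has $Pr-\varepsilon$ subsequences $10$, where $\varepsilon$ counts the subsequences $01$ lying entirely after the second segment. Thus $0\le\varepsilon\le\sigma^2$. Likewise the second word has $Pr'-\varepsilon'$ subsequences $10$, with $0\le\varepsilon'\le\sigma^2$. Therefore

$$P|r-r'|\le\sigma^2<n_2\le P.$$

Hence $r=r'$, and the first segments agree.

Cancel the common prefix $0^{n_1}\#$. The remaining words again have the same counts and value, so we can repeat the argument with the roles of $0$ and $1$ exchanged. The last segment is determined by the counts. This proves the claim, and completes the proof of Theorem B. ∎

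## 8. Proof of Theorem C

**Reduction to one quadratic and one cubic equation.** By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is a fixed system of integer polynomial equations in $x_1,\dots,x_r$ for which the following is undecidable: given $a$, is there an integer solution with $x_1=a$? By naming intermediate products, we may assume that all equations have degree at most 2.

Introduce unknowns $y_{ij}$ for $1\le i,j\le r$. The system becomes a linear system together with the conditions $y_{ij}=x_ix_j$. Introduce one more unknown $\mu$, and put

$$P_2=\mu-\sum_i x_i^2,\qquad P_3=\sum_{i,j}y_{ij}^2-2\sum_{i,j}y_{ij}x_ix_j+\mu^2.$$

When $P_2=0$, we have $P_3=\sum_{i,j}(y_{ij}-x_ix_j)^2$. So all the nonlinear conditions can be replaced by $P_2=P_3=0$.

**Encoding in the Engel group.** The polynomial $P_2$ is a sum of terms $xy$, where $x$ and $y$ are integer affine forms in the unknowns. Similarly, $P_3$ is a sum of terms $x^2y$, because

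$$-2x_ix_j=(x_i-x_j)^2-x_i^2-x_j^2.$$

In $\mathcal E$, write $\gamma(x,y)=t^xb^yt^{-x}$. By (4),

$$\gamma(x,y)\,\gamma(-x,-y)\quad\text{has moments }(0,\,2xy,\,0),$$

$$\gamma(x,y)\,\gamma(-x,y)\,\gamma(0,-2y)\quad\text{has moments }(0,\,0,\,2x^2y).$$

Multiplying such expressions gives a product of powers of $t$ and $b$, with affine exponents, whose moments are $(0,2P_2,2P_3)$. This product equals $1$ exactly when $P_2=P_3=0$.

**Absorbing the linear equations.** We finish as in [KLZ]. Replace each exponent by a new unknown, and add a linear equation defining that unknown. The whole system takes the form

$$h_1^{z_1}\cdots h_s^{z_s}=1,\qquad \Lambda z=v(a),\qquad z\in\mathbb Z^s.$$

Here $h_i\in\{t,b,1\}$, with $h_i=1$ for the unknowns that are not exponents. The integer matrix $\Lambda$ is fixed, and the vector $v(a)$ is computable from $a$.

Let $n$ be the number of rows of $\Lambda$, and let $\Lambda_i$ be its $i$-th column. Put $g_i=(h_i,\Lambda_i)\in\mathcal E\times\mathbb Z^n$. The system is solvable exactly when

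$$(1,v(a))\in g_1^*\,(g_1^{-1})^*\cdots g_s^*\,(g_s^{-1})^*.$$

Membership in this fixed product of cyclic submonoids is therefore undecidable. ∎

## References

- **[Bo]** C. Bodart, *Membership problems in nilpotent groups*, J. Groups Complex. Cryptol. 17(1) (2025). arXiv:2401.15504.
- **[COSW]** T. Colcombet, J. Ouaknine, P. Semukhin, J. Worrell, *On reachability problems for low-dimensional matrix semigroups*, ICALP 2019.
- **[DLS]** M. Duchin, H. Liang, M. Shapiro, *Equations in nilpotent groups*, Proc. Amer. Math. Soc. 143 (2015). arXiv:1401.2471.
- **[Gr]** M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981).
- **[GS]** F. Grunewald, D. Segal, *On the integer solutions of quadratic equations*, J. Reine Angew. Math. 569 (2004), 13–45.
- **[KLZ]** D. König, M. Lohrey, G. Zetzsche, *Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups*, Contemp. Math. 677 (2016). arXiv:1507.05145.
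- **[Le]** A. Levine, *Equations in virtually class 2 nilpotent groups*, J. Groups Complex. Cryptol. 14(1) (2022). arXiv:2009.10651.
- **[Lo]** M. Lohrey, *Rational subsets of unitriangular groups*, Internat. J. Algebra Comput. 25 (2015), 113–121.
- **[LRR]** M. Lejeune, M. Rigo, M. Rosenfeld, *On the binomial equivalence classes of finite words*, arXiv:2001.11732.
- **[Ma]** Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
- **[MT]** A. Mishchenko, A. Treier, *Knapsack problem for nilpotent groups*, arXiv:1606.08584.
- **[Pe]** P. Pevzner, *DNA physical mapping and alternating Eulerian cycles in colored graphs*, Algorithmica 13 (1995).
- **[PS]** M. Ponsardin, V. Salo, *Thinking outside the box is useless: NFA = FNFA*, arXiv:2608.14111.
- **[Ro]** V. Roman'kov, *Undecidability of the submonoid membership problem for a sufficiently large finite direct power of the Heisenberg group*, arXiv:2209.14786.
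- **[Se]** D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.
- **[Sh]** D. Shafrir, *Bounded generation of submonoids of Heisenberg groups*, arXiv:2405.05939.
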